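\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem*{theoremu}{Theorem}
\newtheorem*{propositionu}{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\spec}[1]{\mathrm{Spec}(#1)}
\newcommand{\spa}[1]{\mathrm{Spa}(#1)}
\newcommand{\isoc}[1]{\mathrm{Isoc}^\dagger(#1/K)}
\newcommand{\mic}[1]{\mathrm{MIC}(#1/K)}
\newcommand{\tube}[2]{\mathopen{]}#1\mathclose{[}_{\mathfrak{#2}}}

\title[The homotopy sequence for overconvergent isocrystals]{A short proof of the homotopy exact sequence for overconvergent isocrystals}
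\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a new proof of the theorem of Lazda and P\'al that a smooth projective morphism in characteristic $p$ induces an exact homotopy sequence of overconvergent fundamental groups. When the morphism has a section, we deduce exactness from a statement about extending sub-isocrystals, which we prove using coherent sheaves on a lifted family of curves. The general case then follows by descent. The argument needs no direct images of isocrystals, no arithmetic $\ca{D}$-modules and no stratified schemes.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A topological fibration with connected fibres gives an exact sequence relating the fundamental groups of fibre, total space and base. Grothendieck showed that the \'etale fundamental group behaves in the same way along smooth proper morphisms \cite[Expos\'e X]{SGA1}. For fundamental groups defined by Tannakian duality, such statements have been harder to come by. The case of algebraic connections in characteristic $0$ was treated by Zhang \cite{Zha14}, after work of Esnault and Hai over the generic point of the base \cite{EH06}, and dos Santos gave a proof for stratified bundles in any characteristic \cite{dS15}. The $p$-adic version is the main theorem of Lazda and P\'al \cite{LP21}, and the purpose of this article is to give a simpler proof of it.

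\begin{theoremu}[\ref{theo: main}]
Let $k$ be a perfect field of characteristic $p>0$, and $f:X\rightarrow S$ a smooth projective morphism of smooth $k$-varieties. Suppose that $S$ and the fibres of $f$ are geometrically connected. Then for $x\in X(k)$ and $s=f(x)$, the sequence of overconvergent fundamental groups
\[ \pi_1^\dagger(X_s,x)\rightarrow \pi_1^\dagger(X,x)\rightarrow \pi_1^\dagger(S,s)\rightarrow 1 \]
is exact.
\end{theoremu}

Let us write this sequence as $L\rightarrow G\rightarrow A\rightarrow 1$. The proof in \cite{LP21}, which is the only one we know of, has two substantial halves. The first shows that $A$ is the quotient of $G$ by the normal closure of the image of $L$. It needs a direct image functor for overconvergent isocrystals, compatible with base change, which is extracted from Caro's work on arithmetic $\ca{D}$-modules. (See \cite[Theorem 6.1.1]{Qin26} for a recent approach to such direct images using stacks.) The second half shows that the image of $L$ is normal. After an induction on the relative dimension, based on a weak Lefschetz theorem, this is done by adapting dos Santos' push-forwards of stratified schemes to rigid analytic geometry.

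We will replace both halves by a single statement. Suppose first that $f$ has a section through $x$, so that $A$ becomes a subgroup of $G$. A look at the regular representation shows that the sequence is exact as soon as the following `interpolation property' holds:
\begin{quote}
\emph{if an $L$-stable subspace of a representation of $G$ is contained in an $A$-stable subspace, then some $G$-stable subspace lies between the two.}
\end{quote}
The advantage of this condition is that it only asks for a \emph{sub-object} of an isocrystal that we already have. Overconvergence passes to sub-modules, so we never have to prove that a new connection is overconvergent. For a family which lifts to characteristic $0$, the interpolation property comes down to the following result.

\begin{propositionu}[\ref{prop: analytic}]
Let $W\subset \P^{N,\mathrm{an}}_V$ be a closed immersion, with $V$ and $W$ smooth $p$-adic analytic varieties, and let $\tau$ be a section of $W\rightarrow V$. Let $\ca{M}$ be a coherent module with integrable connection on $W$, and $\ca{N}\subset\tau^*\ca{M}$ a horizontal sub-module. Then any horizontal sub-module of $\ca{M}$ which is defined over an open affinoid of $V$, and lies in $\ca{N}$ along $\tau$, is contained in one which is defined on the whole of $W$ and still lies in $\ca{N}$ along $\tau$.
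\end{propositionu}

The proof takes about a page. After twisting, the given sub-module is generated by global sections. These lie in $\ca{N}$ to infinite order along $\tau$, and the sections with this property form a coherent sheaf on all of $V$.

Families of curves lift, and so this proves the interpolation property in relative dimension $1$. We pass to higher dimensions in one step, by sweeping out $X$ with complete intersection curves through the section. To remove the section, we apply the result to the projection $X\times_S X\rightarrow X$ and use descent. Finally, in \S\ref{sec: app} we observe that the same argument proves the Lefschetz hyperplane theorem of \cite{LP21}.

Beyond the foundations of the subject, we use two results about isocrystals, both stated in \S\ref{sec: isoc}. One is Kedlaya's theorem on extending sub-isocrystals from a dense open set, which is also used in \cite{LP21}. The other is proper descent, which rests on flat descent for coherent sheaves and is only needed when $f$ has no section. No result of \cite{LP21} is used, and in particular we neither need nor reprove the analytic homotopy sequence established there.

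\subsection*{Acknowledgements}

Three ideas are taken from \cite[\S\S9--11]{LP21}: cutting $X$ by curves with the help of Kedlaya's theorem, lifting the resulting family through a smooth moduli space, and base changing $f$ along itself to obtain a section (which is done there for curves of genus $1$). The criterion of \S\ref{sec: crit} plays the role of those in \cite[Theorem A.1]{EHS08}, \cite[\S4]{dS15} and \cite[Appendix A]{DE20}, and testing such criteria on the regular representation is standard practice. In \S\ref{sec: analytic}, the filtration by kernels of second fundamental forms is a classical device, and the use of an ample twist to extend a sub-sheaf follows the pattern of Grothendieck's algebraisation arguments.

\subsection*{Notations and conventions}

\begin{itemize}
\item The field $k$ is perfect of characteristic $p>0$. It is the residue field of a complete discrete valuation ring $\ca{V}$, whose fraction field $K$ has characteristic $0$.
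\item Varieties over $k$ are separated schemes of finite type. Analytic varieties are separated adic spaces locally of finite type over $K$.
\item For a smooth analytic variety $W$, we write $\mic{W}$ for the category of coherent $\ca{O}_W$-modules with integrable connection. A sub-module is \emph{horizontal} if it is coherent and stable under the connection.
\item For a homomorphism of affine group schemes, `surjective' means faithfully flat, and images are closed subgroup schemes. Representations are finite dimensional over $K$ unless stated otherwise.
\end{itemize}

\section{Extending horizontal sub-modules in a projective family}\label{sec: analytic}

Since $K$ has characteristic $0$, objects of $\mic{W}$ are locally free \cite[Proposition 2.2.3]{Ber96}. A horizontal sub-module is therefore locally a direct summand, and remains a sub-module after any pull-back.

Let $V$ and $W$ be smooth analytic varieties, $W\hookrightarrow\P^{N,\mathrm{an}}_V$ a closed immersion, and $g:W\rightarrow V$ the projection. For $U\subset V$ open we write $W_U=g^{-1}(U)$. We need two standard facts about a coherent sheaf $\ca{F}$ on $W$. The sheaf $g_*\ca{F}$ is coherent \cite{Kie67}, and if $V$ is affinoid then $\ca{F}(n)$ is generated by its global sections for $n\gg0$ \cite[\S3.2]{Con06}.

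\begin{proposition}\label{prop: analytic}
Let $\tau$ be a section of $g$, let $\ca{M}\in\mic{W}$, and let $D\subset V$ be an open affinoid. Suppose that
\[ \ca{M}_0\subset \ca{M}|_{W_D},\qquad \ca{N}\subset\tau^*\ca{M} \]
are horizontal sub-modules with $\tau^*\ca{M}_0\subset\ca{N}|_D$. Then there is a horizontal sub-module $\ca{M}'\subset\ca{M}$ such that $\ca{M}_0\subset\ca{M}'|_{W_D}$ and $\tau^*\ca{M}'\subset\ca{N}$.
\end{proposition}

To prove this, we define a decreasing chain of sub-modules of $\ca{M}$ by
\begin{align*}
\ca{F}_0&:=\ker\big(\ca{M}\rightarrow \tau_*(\tau^*\ca{M}/\ca{N})\big),\\
\ca{F}_{r+1}&:=\ker\big(\ca{F}_r\overset{\nabla}{\longrightarrow}(\ca{M}/\ca{F}_r)\otimes\Omega^1_{W/K}\big).
\end{align*}
The second map is $\ca{O}_W$-linear by the Leibniz rule, so every $\ca{F}_r$ is coherent. By construction, $\nabla_\partial(\ca{F}_{r+1})\subset\ca{F}_r$ for any local vector field $\partial$ on $W$.

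\begin{lemma}\label{lemma: coherent}
For any integer $n$, the $\ca{O}_V$-module $\ca{K}:=\bigcap_{r}g_*(\ca{F}_r(n))$ is coherent.
\end{lemma}

\begin{proof}
Each $g_*(\ca{F}_r(n))$ is coherent, so it is enough to show that the chain they form is eventually constant over every connected open affinoid $\spa{B}\subset V$. We may assume that $V=\spa{B}$. Note that $B$ is an integral domain, since $V$ is smooth.

We claim that any non-zero $b\in B$ acts injectively on $\ca{M}/\ca{F}_r$. For $r=0$, this holds because $\tau^*\ca{M}/\ca{N}$ is locally free on $V$. If it holds for $r$, then $b$ acts injectively on
\[ \ca{F}_r/\ca{F}_{r+1}\subset(\ca{M}/\ca{F}_r)\otimes\Omega^1_{W/K}, \]
as $\Omega^1_{W/K}$ is locally free, and hence also on $\ca{M}/\ca{F}_{r+1}$.

The finitely generated $B$-modules $H^0(W,\ca{F}_r(n))$ therefore form a decreasing chain whose successive quotients are torsion free. Every strict inclusion in such a chain lowers the rank, so only finitely many inclusions are strict.
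\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: analytic}]
By hypothesis $\ca{M}_0\subset\ca{F}_0|_{W_D}$. Since $\ca{M}_0$ is horizontal, induction gives $\ca{M}_0\subset\ca{F}_r|_{W_D}$ for all $r$. Choose $n$ such that $\ca{M}_0(n)$ is generated by its sections over $W_D$, and let $\ca{K}$ be as in Lemma \ref{lemma: coherent}. These generating sections then belong to $\ca{K}(D)$. Hence
\[ \ca{G}_0:=\mathrm{im}\big((g^*\ca{K})(-n)\rightarrow\ca{M}\big) \]
is a coherent sub-module of $\ca{M}$ which contains $\ca{M}_0$ over $W_D$, and is contained in every $\ca{F}_r$.

It remains to make $\ca{G}_0$ horizontal. Let $\ca{G}_{i+1}\subset\ca{M}$ be generated by $\ca{G}_i$ together with $\nabla_\partial(\ca{G}_i)$ for all local vector fields $\partial$. It is coherent, because $\ca{G}_{i+1}/\ca{G}_i$ is the image of the linear map $\ca{G}_i\otimes(\Omega^1_{W/K})^\vee\rightarrow\ca{M}/\ca{G}_i$. Affinoid algebras are Noetherian, so the increasing chain $(\ca{G}_i)$ is locally eventually constant, and its union $\ca{M}'$ is a horizontal sub-module. Since $\nabla_\partial(\ca{F}_{r+1})\subset\ca{F}_r$, induction on $i$ shows that $\ca{G}_i\subset\ca{F}_r$ for all $i$ and $r$. In particular $\ca{M}'\subset\ca{F}_0$, which says that $\tau^*\ca{M}'\subset\ca{N}$.
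\end{proof}

\section{An exactness criterion for split sequences}\label{sec: crit}

The only group theory that we need to prove is the following.

\begin{lemma}\label{lemma: crit}
Let $L\overset{\alpha}{\rightarrow}G\overset{\beta}{\rightarrow}A$ be homomorphisms of affine group schemes over $K$ with trivial composite, and let $\sigma:A\rightarrow G$ be a homomorphism with $\beta\circ\sigma=\mathrm{id}$. Suppose that for every representation $R$ of $G$, and all subspaces $R_0\subset R_1\subset R$ with $R_0$ stable under $L$ and $R_1$ stable under $A$, there is a $G$-stable subspace $R'$ with $R_0\subset R'\subset R_1$. Then $L\rightarrow G\rightarrow A\rightarrow 1$ is exact.
\end{lemma}

\begin{proof}
As $\beta$ is split, it is surjective, and multiplication gives an isomorphism of schemes $\sigma(A)\times\ker\beta\rightarrow G$. Let $Z\subset G$ be the closed sub-scheme corresponding to $\sigma(A)\times\alpha(L)$. We have to show that $Z=G$.

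Let $G$ act on its co-ordinate ring $K[G]$ by right translation. The ideal $I$ of $Z$ is stable under $L$, the ideal $J$ of $\sigma(A)$ is stable under $A$, and $I\subset J$. Any $\phi\in I$ lies in some finite dimensional sub-representation $R\subset K[G]$. Applying the hypothesis to $R\cap I\subset R\cap J$, we find a $G$-stable subspace of $J$ containing $\phi$. All elements of $J$ vanish at the identity, so for any point $\gamma$ of $G$, with values in any $K$-algebra, we have $\phi(\gamma)=(\gamma\cdot\phi)(1)=0$. Thus $I=0$.
\end{proof}

\section{The homotopy sequence and the interpolation property}\label{sec: isoc}

We now collect the facts about overconvergent isocrystals that will be used; general references are \cite{Ber96,LS07}.

The category $\isoc{X}$ of overconvergent isocrystals on a $k$-variety $X$ is an abelian tensor category. Its objects have locally constant rank, only the zero object has rank $0$, and pull-back functors are exact and preserve ranks. Considering the rank of the image of a morphism gives the following.

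\begin{lemma}\label{lemma: faithful}
Let $h:Y\rightarrow X$ be a morphism of $k$-varieties, with $X$ connected and $Y$ non-empty. Then $h^*$ is faithful. In particular, two sub-objects $E_1,E_2$ of $E\in\isoc{X}$ satisfy $E_1\subset E_2$ if and only if $h^*E_1\subset h^*E_2$. \qed
\end{lemma}

Isocrystals can be described using \emph{smooth and proper frames}. Such a frame $(X,\overline{X},\fr{P})$ is given by a proper $k$-variety $\overline{X}$ containing $X$ as an open sub-scheme, and a closed immersion of $\overline{X}$ into a formal $\ca{V}$-scheme $\fr{P}$ of finite type which is smooth along $X$. In the language of adic spaces (see \cite[\S3]{Laz22}), the tube $\tube{\overline{X}}{P}$ is open in $\fr{P}_K$, the tube $\tube{X}{P}$ is closed in $\tube{\overline{X}}{P}$, and the formation of tubes commutes with inverse images. A \emph{strict neighbourhood} is an open neighbourhood $V$ of $\tube{X}{P}$ in $\tube{\overline{X}}{P}$, and all sufficiently small ones are smooth over $K$. There is a \emph{realisation} functor
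\[ \isoc{X}\rightarrow 2\text{-}\mathrm{colim}_V\,\mic{V}, \]
which is exact and fully faithful, preserves ranks, and commutes with pull-back along morphisms of frames (see \cite[\S\S2.2--2.3]{Ber96} and \cite[Proposition 6.1.15]{LS07}). Moreover, any horizontal sub-module of the realisation of $E$ is the realisation of a sub-object of $E$ \cite[Proposition 2.2.7]{Ber96}. Indeed, overconvergence is a growth condition on the Taylor series of sections \cite[Theorem 4.3.9]{LS07}, and this is inherited by sub-modules.

Here are the two further results mentioned in the introduction.

\begin{theorem}[{\cite[Proposition 5.3.1]{Ked07}}]\label{theo: kedlaya}
Let $U$ be a dense open sub-scheme of a smooth $k$-variety $X$, and $E\in\isoc{X}$. Then every sub-object of $E|_U$ in $\isoc{U}$ is the restriction of a sub-object of $E$.
\end{theorem}

\begin{theorem}[{\cite[Proposition 7.3]{Shi07}, \cite[Theorem 5.1]{Laz22}}]\label{theo: descent}
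Let $f:X\rightarrow S$ be a proper surjective morphism of $k$-varieties. Then $f^*$ induces an equivalence from $\isoc{S}$ to the category of pairs $(E,\epsilon)$, where $E\in\isoc{X}$ and $\epsilon:p_1^*E\rightarrow p_2^*E$ is an isomorphism on $X\times_SX$ satisfying the cocycle condition on $X\times_SX\times_SX$.
\end{theorem}

If $X$ is geometrically connected and $x\in X(k)$, then $\isoc{X}$ is neutral Tannakian over $K$ with fibre functor $x^*$ \cite[Lemma 1.8]{Cre92}. Its Tannaka dual is the group $\pi_1^\dagger(X,x)$. We can now state the result to be proved.

\begin{theorem}\label{theo: main}
Let $f:X\rightarrow S$ be a smooth projective morphism of smooth $k$-varieties, such that $S$ and the fibres of $f$ are geometrically connected. Let $x\in X(k)$ and $s=f(x)$. Then the sequence
\[ \pi_1^\dagger(X_s,x)\rightarrow \pi_1^\dagger(X,x)\rightarrow \pi_1^\dagger(S,s)\rightarrow 1 \]
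is exact.
\end{theorem}

It will be convenient to express the hypothesis of Lemma \ref{lemma: crit} in a way that makes sense without rational points or connected fibres. This will spare us any extension of the ground field.

\begin{definition}\label{defn: interp}
Let $f:X\rightarrow S$ be a morphism of $k$-varieties with a section $\sigma$, let $s\in S$ be a closed point, and put $x=\sigma(s)$. We say that $(f,\sigma,s)$ has the \emph{interpolation property} if, for every $E\in\isoc{X}$ and all sub-objects
\[ E_0\subset E|_{X_s},\qquad N\subset\sigma^*E \]
with $x^*E_0\subset s^*N$, there is a sub-object $E'\subset E$ with $x^*E_0\subset x^*E'\subset s^*N$. These last inclusions are between sub-objects of the isocrystal $x^*E$ on $\spec{k(s)}$.
\end{definition}

\section{Interpolation for a family of curves}\label{sec: curves}

Throughout this section $T$ is a smooth $k$-variety, $t\in T$ is a closed point, and $g:C\rightarrow T$ is a smooth projective morphism of relative dimension $1$ with a section $\tau$. We begin by lifting this family.

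\begin{lemma}\label{lemma: lift}
After replacing $T$ by an open neighbourhood of $t$, there exist a flat projective $\ca{V}$-scheme $\ca{P}$, a closed sub-scheme $\ca{Q}\subset\P^N_{\ca{P}}$ with a section $\ca{P}\rightarrow\ca{Q}$, and an immersion $T\hookrightarrow\ca{P}_k$, such that:
\begin{enumerate}
\item the base change to $T$ of $\ca{Q}\rightarrow\ca{P}$ and its section is $(g,\tau)$;
\item $\ca{P}$ is smooth over $\ca{V}$ along $T$, and $\ca{Q}$ is smooth over $\ca{V}$ along $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $T$ is affine and connected. Choose an immersion $T\hookrightarrow\P^m_k$, and a closed immersion $C\hookrightarrow\P^N_T$ such that $H^1(C_t,\ca{O}(1))=0$. Let $\ca{H}$ be the Hilbert scheme of $\P^N_{\ca{V}}$ for the Hilbert polynomial of $C_t$. It is projective over $\ca{V}$. Let $\ca{Z}\rightarrow\ca{H}$ be the universal family, so that $(C,\tau)$ is classified by a morphism $T\rightarrow\ca{Z}$.

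The normal bundle of $C_t$ in projective space is a quotient of $\ca{O}(1)^{\oplus(N+1)}$. As $C_t$ is a curve, the normal bundle therefore has no $H^1$, and so $\ca{H}$ is smooth over $\ca{V}$ at the image of $t$ \cite[\S5]{Gro61}. After shrinking $T$, it is smooth along the image of $T$. The flat morphism $\ca{Z}\rightarrow\ca{H}$ has smooth fibres over this image, and is hence smooth over a neighbourhood of it. We can therefore take
\[ \ca{P}=\ca{Z}\times_{\ca{V}}\P^m_{\ca{V}},\qquad \ca{Q}=\ca{Z}\times_{\ca{H}}\ca{P}, \]
with the section induced by the diagonal of $\ca{Z}$, and the immersion $T\hookrightarrow\ca{P}_k$ given by the two maps above. To make $\ca{P}$ flat, we divide $\ca{O}_{\ca{P}}$ by its $\ca{V}$-torsion and restrict $\ca{Q}$ accordingly. This changes nothing near $T$.
\end{proof}

\begin{proposition}\label{prop: curves}
After replacing $T$ by an open neighbourhood of $t$, the triple $(g,\tau,t)$ has the interpolation property.
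\end{proposition}

\begin{proof}
Take $\ca{P}$ and $\ca{Q}$ as in Lemma \ref{lemma: lift}, and let $\fr{P}$ and $\fr{Q}$ be their formal completions. We continue to write $g$ and $\tau$ for the projection and its section. Let $\overline{T}$ be the closure of $T$ in $\ca{P}_k$, and put $\overline{C}=g^{-1}(\overline{T})$. Then $g$ and $\tau$ are morphisms between the smooth and proper frames $(C,\overline{C},\fr{Q})$ and $(T,\overline{T},\fr{P})$, and
\[ \tube{\overline{C}}{Q}=g^{-1}\big(\tube{\overline{T}}{P}\big),\qquad \tube{C}{Q}=g^{-1}\big(\tube{T}{P}\big),\qquad \tube{C_t}{Q}=g^{-1}\big(\tube{t}{P}\big). \]
Since $g:\fr{Q}_K\rightarrow\fr{P}_K$ is proper, it is a closed map. Hence every strict neighbourhood of $\tube{C}{Q}$ contains one of the form $g^{-1}(V)$, for $V$ a strict neighbourhood of $\tube{T}{P}$.

Put $c=\tau(t)$, and suppose that we are given $E\in\isoc{C}$ and sub-objects $E_0\subset E|_{C_t}$ and $N\subset\tau^*E$ with $c^*E_0\subset t^*N$. For $V$ small enough, both $V$ and $W=g^{-1}(V)$ are smooth, $E$ is realised by some $\ca{M}\in\mic{W}$, and $N$ is realised by a horizontal sub-module $\ca{N}\subset\tau^*\ca{M}$. On the smooth and proper frame $(C_t,C_t,\fr{Q})$, the isocrystal $E_0$ is realised by a horizontal sub-module
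\[ \ca{M}_0\subset\ca{M}|_{g^{-1}(\tube{t}{P})}. \]
Realising the inclusion $c^*E_0\subset t^*N$ on the frame $(t,t,\fr{P})$ shows that $\tau^*\ca{M}_0\subset\ca{N}$ over $\tube{t}{P}$.

The tube $\tube{t}{P}$ is a non-empty open subset of $V$, so it contains a non-empty open affinoid $D$. Proposition \ref{prop: analytic} now provides a horizontal sub-module $\ca{M}'\subset\ca{M}$ which contains $\ca{M}_0$ over $W_D$ and satisfies $\tau^*\ca{M}'\subset\ca{N}$. It is the realisation of a sub-object $E'\subset E$, and we have $\tau^*E'\subset N$, whence $c^*E'\subset t^*N$. Finally, the realisation of the map $c^*E_0\rightarrow c^*(E/E')$ vanishes on $D$. The image of this map thus has rank $0$, and so $c^*E_0\subset c^*E'$.
\end{proof}

\section{Morphisms with a section}\label{sec: section}

Let $f:X\rightarrow S$, $x$ and $s$ be as in Theorem \ref{theo: main}, and assume in this section that $f$ has a section $\sigma$ with $\sigma(s)=x$. Note that $X$ is smooth and connected, and hence irreducible. Let $d$ be the relative dimension of $f$.

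\begin{lemma}\label{lemma: cut}
Suppose that $d\geq1$. Then there is a commutative diagram of $k$-varieties
\[ \xymatrix{ C\ar[r]^h\ar[d]_g & X\ar[d]^f \\ T\ar[r]^u & S, } \]
a section $\tau$ of $g$ with $h\circ\tau=\sigma\circ u$, and a closed point $t\in T$ above $s$, such that:
\begin{enumerate}
\item $(g,\tau,t)$ has the interpolation property;
\item for every $E\in\isoc{X}$, every sub-object of $h^*E$ is of the form $h^*E'$ for some $E'\subset E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over a small enough affine neighbourhood $U$ of $s$, we can choose a closed immersion $X_U\hookrightarrow\P^n_U$ under which $\sigma$ becomes the constant section $o=[1:0:\dots:0]$. Let $\Lambda$ be the affine space over $k$ of $(d-1)$-tuples of quadratic forms vanishing at $o$, and consider
\[ \Gamma=\{(y,\lambda)\in X_U\times_k\Lambda \mid \lambda(y)=0\}\rightarrow U\times_k\Lambda. \]
This morphism is projective, and $o$ gives a section of it. Let $T\subset U\times_k\Lambda$ be the locus where the $d-1$ quadrics cut the corresponding fibre of $f$ transversally. It is open, being the complement of the image of a closed subset of $\Gamma$. The restriction $g:C\rightarrow T$ of $\Gamma$ is smooth and projective of relative dimension $1$, with a section $\tau$. We take $h$ and $u$ to be the projections.

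The fibre $T_s$ is non-empty, by $d-1$ applications of the following form of Bertini's theorem: if $Z\subset\P^n_{\bar{k}}$ is smooth of pure dimension $e\geq1$ and contains $o$, then a general quadric through $o$ is transverse to $Z$. To see this, let $y\in Z$ be a closed point other than $o$, and choose a linear form vanishing at $o$ but not at $y$. Its products with arbitrary linear forms give all $1$-jets on $Z$ at $y$. So failure of transversality at $y$ imposes $e+1$ conditions on the quadric, while $y$ moves in dimension $e$. Failure of transversality at $o$ itself is a non-trivial linear condition.

We may therefore choose a closed point $t\in T_s$. By Proposition \ref{prop: curves}, condition (1) holds after shrinking $T$ around $t$.

For (2), put $X^\circ=X_U\setminus\sigma(U)$. At each point of $X^\circ$ the equations $\lambda(y)=0$ are $d-1$ independent linear conditions on $\lambda$, so $\Gamma|_{X^\circ}$ is a vector bundle over $X^\circ$. Now $C\setminus\tau(T)$ is a non-empty open subset of this vector bundle, and it is dense in $C$ because the fibres of $g$ are curves. It follows that $C$ is irreducible, and that the generic fibre of $h$ is a non-empty open subset of an affine space over $k(X)$. As this field is infinite, the generic fibre has a rational point. In other words, $h$ has a section $\eta$ over some dense open $X_1\subset X$.

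Given a sub-object $F\subset h^*E$, Theorem \ref{theo: kedlaya} extends $\eta^*F\subset E|_{X_1}$ to a sub-object $E'\subset E$. Then $F$ and $h^*E'$ have the same pull-back along $\eta$, and so they are equal by Lemma \ref{lemma: faithful}.
\end{proof}

\begin{proposition}\label{prop: split}
Theorem \ref{theo: main} holds whenever $f$ has a section $\sigma$ with $\sigma(s)=x$.
\end{proposition}

\begin{proof}
If $d=0$ then $f$ is an isomorphism, so assume that $d\geq1$. The section $\sigma$ splits $\pi_1^\dagger(X,x)\rightarrow\pi_1^\dagger(S,s)$, and the composite $\pi_1^\dagger(X_s,x)\rightarrow\pi_1^\dagger(S,s)$ is trivial because $X_s\rightarrow S$ factors through $\spec{k}$. Under Tannakian duality, the remaining hypothesis of Lemma \ref{lemma: crit} is precisely the interpolation property for $(f,\sigma,s)$.

So let $E$, $E_0$ and $N$ be as in Definition \ref{defn: interp}. Take a diagram as in Lemma \ref{lemma: cut}, and put $c=\tau(t)$. Pulling back, we obtain sub-objects $h_t^*E_0\subset(h^*E)|_{C_t}$ and $u^*N\subset\tau^*h^*E$, where $h_t:C_t\rightarrow X_s$ is induced by $h$. The fibre of the first at $c$ is contained in the fibre of the second at $t$. By conditions (1) and (2) of the lemma, there is some $E'\subset E$ with
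\[ c^*h_t^*E_0\subset c^*h^*E'\subset t^*u^*N. \]
These are the pull-backs of $x^*E_0$, $x^*E'$ and $s^*N$ along $\spec{k(t)}\rightarrow\spec{k}$. Hence $x^*E_0\subset x^*E'\subset s^*N$ by Lemma \ref{lemma: faithful}.
\end{proof}

\section{The general case, by descent}\label{sec: general}

We now remove the assumption that $f$ has a section.

\begin{proof}[Proof of Theorem \ref{theo: main}]
Write the homotopy sequence as $L\overset{\alpha}{\rightarrow}G\overset{\beta}{\rightarrow}A\rightarrow1$. The varieties $X$, $X\times_SX$ and $X\times_SX\times_SX$ are smooth and geometrically connected. Put $G'=\pi_1^\dagger(X\times_SX,(x,x))$.

The first projection $p_1:X\times_SX\rightarrow X$ satisfies the hypotheses of the theorem, and it has the diagonal $\Delta$ as a section. Its fibre over $x$ is $X_s$, embedded by $i:y\mapsto(x,y)$. By Proposition \ref{prop: split}, the sequence
\[ L\overset{i_*}{\longrightarrow}G'\overset{p_{1*}}{\longrightarrow}G\longrightarrow1 \]
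is exact. Thus $i_*(L)$ is normal in $G'$, and $G'=\Delta_*(G)\cdot i_*(L)$. The homomorphism $p_{2*}:G'\rightarrow G$ is split by $\Delta_*$, hence surjective, and $p_{2*}\circ i_*=\alpha$. Therefore $\alpha(L)$ is normal in $G$. Since $\beta\circ\alpha$ is trivial, $\beta$ induces a homomorphism $G/\alpha(L)\rightarrow A$, and we must show that it is an isomorphism.

Let $E\in\isoc{X}$ correspond to the representation $\rho$ of $G$, and consider the possible descent data $\epsilon:p_1^*E\rightarrow p_2^*E$. The cocycle condition at $(x,x,x)$ says that the fibre of $\epsilon$ at $(x,x)$ is an idempotent automorphism of $x^*E$, that is, the identity. So $\epsilon$ is unique if it exists, and its existence implies that
\begin{equation}\label{eqn: equal}
\rho\circ p_{1*}=\rho\circ p_{2*}.
\end{equation}
Conversely, if \eqref{eqn: equal} holds, then the identity of $x^*E$ is the fibre of an isomorphism $\epsilon:p_1^*E\rightarrow p_2^*E$. This satisfies the cocycle condition, which by Lemma \ref{lemma: faithful} can be checked at $(x,x,x)$. For the same reason, every morphism between two such isocrystals is compatible with their descent data. Hence by Theorem \ref{theo: descent}, the functor $f^*$ identifies $\mathrm{Rep}(A)$ with the full subcategory of $\mathrm{Rep}(G)$ defined by \eqref{eqn: equal}.

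The two sides of \eqref{eqn: equal} always agree on $\Delta_*(G)$. After composing with $i_*$, the left hand side becomes trivial and the right hand side becomes $\rho\circ\alpha$. As $G'=\Delta_*(G)\cdot i_*(L)$, we see that \eqref{eqn: equal} holds if and only if $\rho\circ\alpha$ is trivial. Thus $\mathrm{Rep}(A)\rightarrow\mathrm{Rep}(G/\alpha(L))$ is an equivalence, and $G/\alpha(L)\rightarrow A$ is an isomorphism.
\end{proof}

\section{An application}\label{sec: app}

In \cite[\S12]{LP21} the following Lefschetz theorem is deduced from the homotopy sequence by means of a pencil. Here it falls out of the argument of \S\ref{sec: section}.

\begin{theorem}\label{theo: lefschetz}
Let $X\subset\P^n_k$ be a smooth, geometrically connected, projective variety of dimension $d\geq2$. Let $H$ be a hyperplane transverse to $X$, put $Y=X\cap H$, and let $y\in Y(k)$. Then $\pi_1^\dagger(Y,y)\rightarrow\pi_1^\dagger(X,y)$ is surjective.
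\end{theorem}

\begin{proof}
Repeat the construction of Lemma \ref{lemma: cut} with $S=\spec{k}$ and $\sigma=y$, but let $\Lambda$ parametrise tuples consisting of one linear form and $d-2$ quadratic forms, all vanishing at $y$. Applying the Bertini argument to $Y$, we can choose $t$ so that its linear form is an equation for $H$. Then $h$ maps $C_t$ into $Y$. The proof of conditions (1) and (2) is unchanged.

Let $E\in\isoc{X}$ and $E_0\subset E|_Y$. The isocrystal $\tau^*h^*E$ on $T$ is constant with fibre $y^*E$; let $N$ be its constant sub-object with fibre $y^*E_0$. Applying (1) to $N$ and the pull-back of $E_0$ to $C_t$, and then applying (2), we obtain $E'\subset E$ with $y^*E'=y^*E_0$. So in any representation of $\pi_1^\dagger(X,y)$, every subspace stable under $\pi_1^\dagger(Y,y)$ is stable under $\pi_1^\dagger(X,y)$. The result now follows from Lemma \ref{lemma: crit} with $A=\{1\}$.
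\end{proof}

\begin{thebibliography}{EHS08}

\bibitem[Ber96]{Ber96}
P.~Berthelot, \emph{Cohomologie rigide et cohomologie rigide \`a supports propres, premi\`ere partie}, Pr\'epublication IRMAR 96-03, Universit\'e de Rennes 1 (1996).

\bibitem[Con06]{Con06}
B.~Conrad, \emph{Relative ampleness in rigid geometry}, Ann. Inst. Fourier (Grenoble) \textbf{56} (2006), no.~4, 1049--1126.

\bibitem[Cre92]{Cre92}
R.~Crew, \emph{$F$-isocrystals and their monodromy groups}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{25} (1992), no.~4, 429--464.

\bibitem[DE20]{DE20}
M.~D'Addezio and H.~Esnault, \emph{On the universal extensions in Tannakian categories}, arXiv:2009.14170 (2020).

\bibitem[dS15]{dS15}
J.~P. dos Santos, \emph{The homotopy exact sequence for the fundamental group scheme and infinitesimal equivalence relations}, Algebr. Geom. \textbf{2} (2015), no.~5, 535--590.

\bibitem[EH06]{EH06}
H.~Esnault and P.~H. Hai, \emph{The Gauss--Manin connection and Tannaka duality}, Int. Math. Res. Not. (2006), Art. ID 93978.

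\bibitem[EHS08]{EHS08}
H.~Esnault, P.~H. Hai, and X.~Sun, \emph{On Nori's fundamental group scheme}, Geometry and dynamics of groups and spaces, Progr. Math., vol. 265, Birkh\"auser, 2008, pp.~377--398.

\bibitem[Gro61]{Gro61}
A.~Grothendieck, \emph{Techniques de construction et th\'eor\`emes d'existence en g\'eom\'etrie alg\'ebrique IV: les sch\'emas de Hilbert}, S\'eminaire Bourbaki 1960--61, Exp. No. 221, 249--276.

\bibitem[Ked07]{Ked07}
K.~S. Kedlaya, \emph{Semistable reduction for overconvergent $F$-isocrystals I: Unipotence and logarithmic extensions}, Compos. Math. \textbf{143} (2007), no.~5, 1164--1212.

\bibitem[Kie67]{Kie67}
R.~Kiehl, \emph{Der Endlichkeitssatz f\"ur eigentliche Abbildungen in der nichtarchimedischen Funktionentheorie}, Invent. Math. \textbf{2} (1967), 191--214.

\bibitem[Laz22]{Laz22}
C.~Lazda, \emph{A note on effective descent for overconvergent isocrystals}, J. Number Theory \textbf{237} (2022), 395--410.

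\bibitem[LP21]{LP21}
C.~Lazda and A.~P\'al, \emph{A homotopy exact sequence for overconvergent isocrystals}, Forum Math. Sigma \textbf{9} (2021), arXiv:1704.07574.

\bibitem[LS07]{LS07}
B.~Le~Stum, \emph{Rigid cohomology}, Cambridge Tracts in Mathematics, vol. 172, Cambridge University Press, 2007.

\bibitem[Qin26]{Qin26}
J.~Qin, \emph{The arithmetic de Rham stack}, arXiv:2608.20203 (2026).

\bibitem[SGA1]{SGA1}
A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Mathematics, vol. 224, Springer, 1971.

\bibitem[Shi07]{Shi07}
A.~Shiho, \emph{Relative log convergent cohomology and relative rigid cohomology II}, preprint (2007).

\bibitem[Zha14]{Zha14}
L.~Zhang, \emph{The homotopy sequence of the algebraic fundamental group}, Int. Math. Res. Not. (2014), no.~22, 6155--6174.

\end{thebibliography}

\end{document}
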